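# A counting proof of the regularity of Manhattan hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Oh and Zimmer proved that the Manhattan hypersurface of a transverse group is $C^1$ near every positive form with a critical gap at infinity, and strictly convex there if the group is Zariski dense. We give a short proof that uses only elementary estimates on Poincaré series. It needs no Patterson–Sullivan measures and no ergodic theory, and it improves $C^1$ to $C^{1,\beta}$. We deduce the strict concavity of the growth indicator of a Zariski dense relatively Anosov group, and show that it can fail along a boundary face of the limit cone.

## 1. Introduction

Let $G=K\exp(\mathfrak a^+)K$ be a connected semisimple real algebraic group, with Cartan projection $\kappa$. Let $\theta$ be a nonempty set of simple roots, invariant under the opposition involution, and let $\kappa_\theta:G\to\mathfrak a_\theta$ be the partial Cartan projection. The fundamental weights $\omega_\alpha$, $\alpha\in\theta$, form a basis of $\mathfrak a_\theta^*$. For $\chi\in\mathfrak a_\theta^*$ we abbreviate
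$$\chi(g)=\chi(\kappa_\theta(g))=\chi(\kappa(g)).$$

Throughout, $\Gamma<G$ is a non-elementary *$\theta$-transverse* group. This means that $\alpha(\kappa(g))\to\infty$ on $\Gamma$ for each $\alpha\in\theta$, that the limit set $\Lambda\subset G/P_\theta$ is infinite, and that distinct points of $\Lambda$ are transverse. The group is *relatively $\theta$-Anosov* if it is also relatively hyperbolic, with Bowditch boundary equivariantly homeomorphic to $\Lambda$.

The *limit cone* $\mathcal L$ is the asymptotic cone of $\kappa_\theta(\Gamma)$. We call a form *positive* if it is positive on $\mathcal L\smallsetminus\{0\}$. For $E\subset\Gamma$, put
$$\delta^\chi(E)=\inf\Big\{t>0:\sum_{g\in E}e^{-t\chi(g)}<\infty\Big\},\qquad \mathcal Q=\{\chi:\delta^\chi(\Gamma)\le1\}.$$
The *Manhattan hypersurface* is $\partial\mathcal Q$. The *growth indicator* is
$$\psi_\Gamma(X)=\|X\|\inf_{\mathcal C\ni X}\limsup_{T\to\infty}\frac1T\log\#\{g\in\Gamma:\kappa_\theta(g)\in\mathcal C,\ \|\kappa_\theta(g)\|\le T\},$$
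where $\mathcal C$ runs over open cones. The critical gap at infinity is recalled in Section 3.

**Theorem A.** *Let $\phi\in\partial\mathcal Q$ be positive and have a critical gap at infinity. Then near $\phi$, $\partial\mathcal Q$ is a $C^{1,\beta}$ hypersurface for some $\beta>0$. If $\Gamma$ is Zariski dense, then $\partial\mathcal Q$ is also strictly convex near $\phi$.*

**Theorem B.** *Let $\Gamma$ be relatively $\theta$-Anosov. Then the conclusions of Theorem A hold at every point of $\partial\mathcal Q$, and every linear form is tangent to $\psi_\Gamma$ along at most one ray. If $\Gamma$ is Zariski dense, then*
$$\psi_\Gamma(X+Y)>\psi_\Gamma(X)+\psi_\Gamma(Y)$$
*for all non-collinear $X,Y\in\mathcal L$ with $X+Y\in\operatorname{int}\mathcal L$.*

### Previous results

With $C^1$ in place of $C^{1,\beta}$, Theorem A is the main theorem of Kim–Oh–Zimmer [KOZ, Theorem 1.6]. They deduce the relatively Anosov case from it [KOZ, Theorems 1.1 and 1.4]. Reyes–Wang [RW] independently proved $C^1$ regularity and strict concavity for relatively Anosov groups. For Anosov groups and some cusped families, thermodynamic formalism gives analyticity; see [S] and the introduction of [RW].

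Both general proofs follow Cantrell–Tanaka [CT]. They express the derivative of the hypersurface as a ratio of ergodic averages and then show that these averages vary continuously. This requires Patterson–Sullivan measures, the shadow lemma, an ergodic theorem, and the finiteness, ergodicity and continuity of Bowen–Margulis–Sullivan measures. In addition, [KOZ] constructs a Cartan displacement observable and quotes a rigidity theorem from [CZZ1] for strict convexity, while [RW] uses first-return cocycles and a reparametrization theorem.

Theorem 1.1 of [KOZ] is worded without the condition $X+Y\in\operatorname{int}\mathcal L$, whereas [RW] states strict concavity on the interior. The condition is automatic if $\#\theta\le2$. In general the duality argument needs it, and Section 6 shows that the statement is false without it.

### What is new

Our proof uses none of the tools just listed. Theorem A is proved from two standard facts, (F1) and (F2) below, and Benoist's theorem that a Zariski dense group has a limit cone with nonempty interior. To my knowledge, the Hölder continuity of the derivative is also new in this generality.

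The idea is as follows. At distance $s$ from $\partial\mathcal Q$, the Poincaré series has size $1/s$. A corner of $\partial\mathcal Q$ would give two families of elements with different Cartan directions, each carrying a fixed share of the series. The Cartan projection of a product of one element from each family reveals where the two were joined. So these products rarely coincide, and their total weight is too large. Quantitatively, this is an inequality between second differences, which gives $C^{1,\beta}$ directly. Strict convexity comes from one application of Cauchy–Schwarz.

Some ingredients are borrowed. Joining elements through a finite set is Quint's generic product [Q]. Cutting geodesics into excursions is as in [DOP, Y, W]. The differential inequalities in Proposition 4 imitate the mean-field bounds of percolation theory [AN].

## 2. Nearly additive products

We use the following standard facts. Here $w_0\in K$ represents the longest Weyl element.

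**(F1)** (Tits representations; see [BQ, Chapter 6], [GGKW, §3].) For each $\alpha\in\theta$ there are a representation $\tau_\alpha$ of $G$ on a Euclidean space, with $K$ acting orthogonally, a unit vector $\xi_\alpha$, and a number $n_\alpha>0$ with the following properties. For $X\in\mathfrak a^+$, the operator $\tau_\alpha(\exp X)$ is symmetric, has eigenvalue $e^{n_\alpha\omega_\alpha(X)}$ on $\xi_\alpha$, and has norm $e^{n_\alpha\omega_\alpha(X)-\alpha(X)}$ on $\xi_\alpha^\perp$. For $k,m\in K$, the flags $kw_0P_\theta$ and $mP_\theta$ are transverse if and only if $\langle\tau_\alpha(k)\xi_\alpha,\tau_\alpha(m)\xi_\alpha\rangle\ne0$ for all $\alpha\in\theta$.

**(F2)** (Convergence property; see [CZZ1, §2], [BCZZ, §2].) The set $\overline\Gamma=\Gamma\sqcup\Lambda$ is a compact metrizable $\Gamma$-space in which the points of $\Gamma$ are isolated. A sequence $g_n\in k_n\exp(\mathfrak a^+)K$ leaving every finite subset of $\Gamma$ converges to $x\in\Lambda$ if and only if $k_nP_\theta\to x$. If also $g_n^{-1}\to y$, then $g_nz\to x$ locally uniformly for $z\in\overline\Gamma\smallsetminus\{y\}$. Since $\Gamma$ is non-elementary, all orbits are infinite.

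Put
$$\ell=\sum_{\alpha\in\theta}\omega_\alpha,\qquad |g|=\ell(g),\qquad \Big\|\sum c_\alpha\omega_\alpha\Big\|=\max|c_\alpha|.$$
By (F1), each $\omega_\alpha(g)=n_\alpha^{-1}\log\|\tau_\alpha(g)\|$ is nonnegative and subadditive. So $|\cdot|$ is subadditive. Moreover $|g^{-1}|=|g|$ by the invariance of $\theta$, and each ball $\{g\in\Gamma:|g|\le T\}$ is finite.

Define the *defect* of a product by
$$\operatorname{def}(g_1,\dots,g_k)=|g_1|+\dots+|g_k|-|g_1\cdots g_k|\ \ge0.$$
Merging a block of consecutive factors lowers the defect by the defect of that block. For example, $\operatorname{def}(a,b,c)=\operatorname{def}(a,b)+\operatorname{def}(ab,c)$. Since each $\omega_\alpha$ is subadditive, the defect controls all forms at once:
$$\Big|\chi(g_1\cdots g_k)-\sum_i\chi(g_i)\Big|\le\|\chi\|\operatorname{def}(g_1,\dots,g_k).\tag{1}$$
We call $g$ an *$R$-prefix* of $\gamma$ if $\operatorname{def}(g,g^{-1}\gamma)\le R$.

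**Lemma 1.** *Let $g_n,h_n\in\Gamma$ converge to $x,y\in\overline\Gamma$. Then $\operatorname{def}(g_n^{-1},h_n)$ tends to infinity if $x=y\in\Lambda$, and is bounded otherwise.*

*Proof.* The defect is at most $2\min(|g_n|,|h_n|)$, so we may assume $x,y\in\Lambda$. Take Cartan decompositions $g_n^{-1}\in Ka_nk_n^{-1}$ and $h_n\in m_nb_nK$. It suffices to treat subsequences along which $k_n\to k$ and $m_n\to m$. Then $x=kw_0P_\theta$ and $y=mP_\theta$.

Divided by their norms, $\tau_\alpha(a_n)$ and $\tau_\alpha(b_n)$ converge to the orthogonal projection onto $\mathbb R\xi_\alpha$. Hence
$$\frac{\|\tau_\alpha(g_n^{-1}h_n)\|}{\|\tau_\alpha(g_n^{-1})\|\,\|\tau_\alpha(h_n)\|}\longrightarrow|\langle\tau_\alpha(k)\xi_\alpha,\tau_\alpha(m)\xi_\alpha\rangle|.$$
These limits are all nonzero exactly when $x$ and $y$ are transverse, that is, when $x\ne y$. Take logarithms. ∎

**Lemma 2.**

(a) *There are a finite set $F\subset\Gamma$ and $R_0>0$ such that, for all $g,h\in\Gamma$, some $f\in F$ satisfies $\operatorname{def}(g,f,h)\le R_0$.*

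(b) *For each $R$ there is $R'$ such that, if $g,g'$ are $R$-prefixes of the same element and $|g|\le|g'|$, then $g$ is an $R'$-prefix of $g'$.*

(c) *An element has at most $C_R(1+T)$ $R$-prefixes whose lengths lie in a given interval of length $T$.*

*Proof.* (a) Otherwise there are $g_n,h_n$ with $\operatorname{def}(g_n^{-1},f,h_n)\to\infty$ for every $f\in\Gamma$. Since $\operatorname{def}(f,h_n)\le2|f|$, also $\operatorname{def}(g_n^{-1},fh_n)\to\infty$. We may assume $g_n\to x$ and $h_n\to y$. Lemma 1 gives $x=fy$ for every $f$, but the orbit of $y$ is infinite.

(b) By Lemma 1 and compactness, there is $M$ such that
$$\operatorname{def}(a^{-1},c)\le R\quad\Longrightarrow\quad\min\{\operatorname{def}(a^{-1},b),\ \operatorname{def}(b^{-1},c)\}\le M.$$
Indeed, along a convergent sequence of counterexamples with $M\to\infty$, all of $a,b,c$ would tend to the same point of $\Lambda$.

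Let $g,g'$ be $R$-prefixes of $\gamma$, and take $a=g^{-1}$, $b=g^{-1}g'$, $c=g^{-1}\gamma$. Since $|g|\le|g'|$,
$$\operatorname{def}(a^{-1},b)=|g|+|b|-|g'|\le|b|,\qquad \operatorname{def}(b^{-1},c)=|b|+|g^{-1}\gamma|-|g'^{-1}\gamma|\ge|b|-R.$$
Whichever of the two is at most $M$, we get $\operatorname{def}(g,g^{-1}g')\le M+R$.

(c) By (b), two $R$-prefixes whose lengths differ by at most $1$ satisfy $|g^{-1}g'|\le R'+1$. Balls are finite. ∎

For each pair $(g,h)$, fix an $f$ as in (a) and write $g*h=gfh$. Then $g$ is an $R_0$-prefix of $g*h$, and (1) gives
$$\chi(g*h)=\chi(g)+\chi(h)+O(\|\chi\|).\tag{2}$$
Given $g$ and $g*h$, there are at most $\#F$ possibilities for $h$.

## 3. The gap at infinity

We recall the definition from [W] and [KOZ, §4.3]. It refers to a projectively visible model of $\Gamma$, of which we need only the following properties. The group acts properly by projective automorphisms on a properly convex domain $\Omega$. The limit set $\Lambda$ is equivariantly embedded in $\partial\Omega$. For distinct $x,y\in\Lambda$, the open segment $(x,y)$ lies in $\Omega$.

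Let $\mathcal G$ be the space of unit vectors tangent to these segments, with the geodesic flow of the Hilbert metric. Call a compact set $W\subset\mathcal G$ *large* if, for each $\gamma\in\Gamma$, some forward orbit segment runs from $W$ to $\gamma W$. Let $\Gamma_W$ be the set of $\gamma$ for which some such segment meets $\Gamma W$ only in $W\cup\gamma W$. A form $\phi$ has a *critical gap at infinity* if
$$\delta^\phi(\Gamma_W)<\delta^\phi(\Gamma)$$
for some large $W$. (In [KOZ], $W$ must contain a fixed large set. We do not need this.)

We translate this into a statement about products. Call $E\subset\Gamma$ a *straight alphabet* if there is $R$ such that every $\gamma\in\Gamma$ can be written as $\sigma_1\cdots\sigma_m$, with $\sigma_i\in E$ and
$$\operatorname{def}(\sigma_1\cdots\sigma_{i-1},\ \sigma_i,\ \sigma_{i+1}\cdots\sigma_m)\le R\quad\text{for all }i.\tag{3}$$

**Lemma 3.** *If $W$ is large, then the union of $\Gamma_W$ and a suitable finite set is a straight alphabet.*

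*Proof.* We first show that there is $R$ such that
$$\operatorname{def}(a^{-1}b,\ b^{-1}c)\le R\tag{4}$$
whenever an orbit meets $aW$, $bW$, $cW$ in this order. We may take $b=1$. If the claim fails, Lemma 1 gives orbits through $a_nW$, $v_n\in W$ and $c_nW$, with $v_n\to v$ and with $a_n,c_n$ tending to the same point $x\in\Lambda$. We may assume $c_n^{-1}\to y$. Let $v^\pm$ be the endpoints of the orbit of $v$.

Choose distinct $z,z'\in\Lambda\smallsetminus\{y\}$ and a point $p\in(z,z')$. By (F2), $c_nz$ and $c_nz'$ tend to $x$, so $c_np\to x$. The forward ray of $v_n$ contains a point $q_n$ at bounded distance from $c_np$. These points leave every compact subset of $\Omega$, so $q_n\to v^+$.

If $x\ne v^+$, then $(x,v^+)\subset\Omega$, so the segments $[c_np,q_n]$ all meet one compact subset of $\Omega$. This is impossible, because they have bounded length. Hence $x=v^+$. The same argument for $a_n$ gives $x=v^-$, a contradiction. This proves (4).

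Let $E$ consist of $\Gamma_W$ and the finitely many $\sigma$ for which an orbit segment of length at most $1$ joins $W$ to $\sigma W$. Given $\gamma$, take an orbit segment from $W$ to $\gamma W$, parametrized by $[0,T]$. The set $J$ of times at which it lies in $\Gamma W$ is closed. List the least and greatest points of each nonempty set $J\cap[n,n+1]$, $n\in\mathbb Z$. This gives times $0=t_0\le\dots\le t_m=T$ in $J$ such that each interval $(t_{i-1},t_i)$ has length at most $1$ or misses $J$.

Choose $g_i$ so that the segment is in $g_iW$ at time $t_i$, with $g_0=1$ and $g_m=\gamma$. Then $\sigma_i=g_{i-1}^{-1}g_i\in E$. Applying (4) to $(1,g_{i-1},g_i)$ and to $(1,g_i,\gamma)$ gives (3) with constant $2R$. ∎

## 4. Proof of Theorem A

Put
$$Z(\chi)=\sum_{g\in\Gamma}e^{-\chi(g)},\qquad\Phi(\chi)=\inf\{s\in\mathbb R:Z(\chi+s\ell)<\infty\}.$$
We have $|\chi(g)|\le\|\chi\|\,|g|$, the group $\Gamma$ is infinite, and $\mathcal Q\ne\emptyset$. So $\Phi$ is finite and $1$-Lipschitz. It is convex by Hölder's inequality, and $\Phi(\chi+t\ell)=\Phi(\chi)-t$.

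A form $\chi$ is positive if and only if $\chi(g)\ge c|g|-C$ on $\Gamma$ for some $c,C>0$. This is an open condition. For such a form, $\chi(g)$ and $|g|$ are comparable outside a finite set, so $\delta^\chi(\Gamma)-1$ and $\Phi(\chi)$ have the same sign. Therefore, within the open set of positive forms,
$$\mathcal Q=\{\Phi\le0\},\qquad\partial\mathcal Q=\{\Phi=0\}=\{\chi:\delta^\chi(\Gamma)=1\}.\tag{5}$$

By Lemma 3, the hypotheses of Theorem A imply the following, which is all we use from now on.

> **(H)** $\phi$ is positive, $\Phi(\phi)=0$, and $\delta^\phi(E)<1$ for some straight alphabet $E$.

By (H), we can fix $\eta\in(0,1/4)$ with
$$\sum_{\sigma\in E}e^{-\phi(\sigma)+3\eta|\sigma|}<\infty.\tag{6}$$
Let $\mathcal M=\{\chi:\Phi(\chi)=0,\ \|\chi-\phi\|\le\eta\}$. The constants in $\ll$, $\gg$ and $O(\cdot)$ below depend only on $\Gamma,\phi,E,\eta$. For a function $w$ on $\Gamma$ and $A\subset\Gamma$, write $w(A)=\sum_{g\in A}w(g)$.

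### The size of the Poincaré series

**Proposition 4.** *There is $C\ge1$ such that, for all $\chi\in\mathcal M$ and $0<s\le1$,*
$$\frac1{Cs}\le Z(\chi+s\ell)\le\frac Cs.$$

*Proof.* Put $w(g)=e^{-\chi(g)-s|g|}$ and $z(s)=w(\Gamma)$.

*Upper bound.* An $R_0$-prefix of $\gamma$ has length at most $|\gamma|+R_0$. By Lemma 2(c), $\gamma$ therefore has $O(1+|\gamma|)$ representations as $g*h$. By (2), for $0<s\le1$,
$$z^2\ll\sum_{g,h}w(g*h)\ll\sum_\gamma(1+|\gamma|)\,w(\gamma)=z-z'.$$
This says that $(e^s/z)'\gg1$. Integrating over $(0,s]$ gives $e^s/z(s)\gg s$.

*Lower bound.* Now let $s\in[-\eta,1]$, and consider the finite sums $z_n(s)=\sum_{|\gamma|\le n}w(\gamma)\ge1$. Write each $\gamma$ as in (3), with $m$ minimal, and let $(a_i,\sigma_i,b_i)$ be the triple appearing there. These triples are distinct: if $a_i=a_j$ with $i<j$, we could delete $\sigma_i\cdots\sigma_{j-1}$.

We have $|\gamma|\le\sum_i|\sigma_i|$. If $|a_i|>|\gamma|$, then $|\sigma_i|+|b_i|<R$. So there are boundedly many such $i$, and they contribute $O(1)$ to the sum. The same holds for the $i$ with $|b_i|>|\gamma|$. By (1),
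$$|\gamma|\,w(\gamma)\ll w(\gamma)+\sum_{i:\ |a_i|,|b_i|\le|\gamma|}w(a_i)\,|\sigma_i|\,w(\sigma_i)\,w(b_i).$$
Sum over $|\gamma|\le n$. Each triple occurs at most once, so (6) gives
$$-z_n'\ll z_n+z_n^2\sum_{\sigma\in E}|\sigma|\,w(\sigma)\ll z_n^2.$$
Thus $(1/z_n)'\le C$ on $[-\eta,1]$, and for $-\eta\le t<0<s\le1$,
$$\frac1{z_n(s)}\le\frac1{z_n(t)}+C(s-t).$$
Since $\Phi(\chi)=0$, we have $z_n(t)\to\infty$. Let $n\to\infty$ and then $t\to0$. ∎

### Second differences

Let $B$ be the open ball of radius $\eta/2$ about $\phi$. For $u,v\in\mathfrak a_\theta^*$, put
$$D(u,v)=\Phi(u+v)-2\Phi(u)+\Phi(u-v),$$
so that $0\le D(u,v)\le2\|v\|$.

**Proposition 5.** *If $u\pm2v\in B$, then $D(u,v)\ll D(u-v,v)+D(u+v,v)$.*

*Proof.* For $|j|\le2$, put $\chi_j=u+jv+\Phi(u+jv)\ell\in\mathcal M$. For $|j|\le1$, put $D_j=D(u+jv,v)\le1/8$. Then
$$\chi_{j+1}-2\chi_j+\chi_{j-1}=D_j\ell.$$
So the forms $\lambda_\pm=\chi_{\pm1}-\chi_0$ satisfy
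$$\lambda_++\lambda_-=D_0\ell,\qquad\chi_0+2\lambda_\pm=\chi_{\pm2}-D_{\pm1}\ell.\tag{7}$$
We may assume $D_0>0$. Take any $s$ with $2(D_{-1}+D_1)<s\le1$, and put $w(g)=e^{-\chi_0(g)-s|g|}$. It suffices to prove $D_0\ll s$.

*Step 1: each of $\lambda_\pm$ is bounded on a set of weight $\gg1/s$.* Fix a sign and put $y(g)=e^{-\lambda_\pm(g)}$. Proposition 4 and (7) give
$$\sum_\Gamma w\le\frac Cs,\qquad\sum_\Gamma wy\ge\frac1{Cs},\qquad\sum_\Gamma wy^2=Z\big(\chi_{\pm2}+(s-D_{\pm1})\ell\big)\le\frac{2C}s.$$
Let $L=6C^2$ and $A_\pm=\{g\in\Gamma:|\lambda_\pm(g)|\le\log L\}$. Pointwise,
$$y\le L\,\mathbf 1_{A_\pm}+\frac{1+y^2}L.$$
Multiplying by $w$ and summing gives $w(A_\pm)\ge1/(2CLs)$.

*Step 2: multiply the two sets.* Let $g\in A_+$, $h\in A_-$ and $\gamma=g*h$. By (2) and (7),
$$\lambda_-(\gamma)=D_0|g|-\lambda_+(g)+\lambda_-(h)+O(1)=D_0|g|+O(1).$$
So $\gamma$ determines $|g|$ up to $O(1/D_0)$. By Lemma 2(c), the map $(g,h)\mapsto g*h$ is $O(1/D_0)$-to-one on $A_+\times A_-$. Hence
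$$\frac1{s^2}\ll w(A_+)\,w(A_-)\ll\frac{w(\Gamma)}{D_0}\ll\frac1{D_0s}.$$
This is $D_0\ll s$. ∎

**Proof of regularity in Theorem A.** By Proposition 5, there is $\beta\in(0,1)$ such that, whenever $u\pm2v\in B$,
$$D(u,2v)=D(u-v,v)+2D(u,v)+D(u+v,v)\ge2^{1+\beta}D(u,v).$$
Suppose $\|u-\phi\|<\eta/4$ and $0<\|v\|\le\eta/4$. Choose $n\ge0$ with $\eta/8<2^n\|v\|\le\eta/4$. Iterating,
$$D(u,v)\le2^{-n(1+\beta)}D(u,2^nv)\ll\|v\|^{1+\beta}.$$
For larger $v$, the same bound follows from $D(u,v)\le2\|v\|$.

If $p$ is a subgradient of $\Phi$ at $u$, then
$$0\le\Phi(u+v)-\Phi(u)-p(v)\le D(u,v)\ll\|v\|^{1+\beta}.$$
So $\Phi$ is differentiable at $u$. Let $u'$ be another point with $\|u'-\phi\|<\eta/4$, and let $\|v\|=\|u-u'\|$. Expanding $\Phi(u'+v)-\Phi(u')$ about $u$ and about $u'$ gives
$$\|d\Phi_u-d\Phi_{u'}\|\ll\|u-u'\|^\beta.$$
Thus $\Phi$ is $C^{1,\beta}$ near $\phi$. The set $\{\Phi=0\}$ is the graph $\{u+\Phi(u)\ell\}$ over any hyperplane through $\phi$ transverse to $\ell$. By (5), it coincides with $\partial\mathcal Q$ near $\phi$. ∎

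### Strict convexity

**Proposition 6.** *If $\chi_+$, $\chi_-$ and $\chi=\frac12(\chi_++\chi_-)$ all lie in $\mathcal M$, then $\chi_+-\chi_-$ is bounded on $\Gamma$.*

*Proof.* For $0<s\le1$, put $w(g)=e^{-\chi(g)-s|g|}$ and $w_\pm(g)=e^{-\chi_\pm(g)-s|g|}$. Then $w^2=w_+w_-$. By Proposition 4, each of the three weights has total mass comparable to $1/s$.

Fix $h\in\Gamma$. All constants will be independent of $h$ and $s$. Let $N(\gamma)$ be the number of factorizations $\gamma=ahb$ with $\operatorname{def}(a,h,b)\le2R_0$.

For any $a,b\in\Gamma$, two applications of Lemma 2(a) give $f,f'\in F$ with $\operatorname{def}(a,f,h,f',b)\le2R_0$. So $(af)\,h\,(f'b)$ is such a factorization, and each one arises from at most $(\#F)^2$ pairs $(a,b)$. By (1),
$$\sum_\Gamma Nw\gg w(h)\,s^{-2}.$$

To bound $N^2$, consider two such factorizations $\gamma=ahb=a'hb'$ with $|a|\le|a'|$. By Lemma 2(c), there are $O\big((1+|h|)N(\gamma)\big)$ pairs with $|a'|\le|a|+|h|$. Also $\sum Nw_+\ll w_+(h)s^{-2}$ by (1).

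For the remaining pairs, $ah$ and $a'$ are $2R_0$-prefixes of $\gamma$ with $|ah|\le|a'|$. By Lemma 2(b), $a'=ahc$ with $\operatorname{def}(ah,c)=O(1)$. So
$$\operatorname{def}(a,h,c,h,b')=\operatorname{def}(a,h)+\operatorname{def}(ah,c)+\operatorname{def}(a',h,b')=O(1).$$
The triple $(a,c,b')$ determines $\gamma$ and both factorizations. Adding the two cases,
$$\sum_\Gamma N^2w_+\ll(1+|h|)\,w_+(h)\,s^{-2}+w_+(h)^2s^{-3}.$$

By Cauchy–Schwarz, $\big(\sum Nw\big)^2\le\big(\sum N^2w_+\big)\big(\sum w_-\big)$. Insert the estimates and multiply by $s^4/w_+(h)$ to get
$$w_-(h)\ll s(1+|h|)+w_+(h).$$
Letting $s\to0$ shows that $\chi_+(h)-\chi_-(h)$ is bounded above, uniformly in $h$. Now exchange the two signs. ∎

**Proof of strict convexity in Theorem A.** Suppose that $\mathcal M$ contains a segment $[\chi_-,\chi_+]$. By Proposition 6, $\chi_+-\chi_-$ vanishes on $\mathcal L$. If $\Gamma$ is Zariski dense, its limit cone in $\mathfrak a$ has nonempty interior [B], and hence so does its projection $\mathcal L$ in $\mathfrak a_\theta$. So $\chi_+=\chi_-$. By (5), this completes the proof of Theorem A. ∎

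## 5. Relatively Anosov groups

Let $\Gamma$ be relatively $\theta$-Anosov, with peripheral subgroups $H_1,\dots,H_k$. As in [KOZ], we rely on earlier work to check the hypotheses of the local theorem. We use two results of Canary–Zhang–Zimmer.

**(R1)** If $\phi(g)\to+\infty$ on $\Gamma$, then $\phi$ is positive [CZZ2, Theorems 1.3 and 10.1].

**(R2)** If $\delta^\phi(\Gamma)<\infty$, then $\delta^\phi(H_i)<\delta^\phi(\Gamma)$ for each $i$ [CZZ2, Theorems 1.6 and 1.11].

The next lemma ensures that these apply at every point of the topological boundary of $\mathcal Q$.

**Lemma 7.** *If $\Phi(\phi)\le0$, then $\phi(g)\to+\infty$ on $\Gamma$.*

*Proof.* Suppose $\phi(g_n)$ is bounded above for distinct $g_n$, with $g_n\to x$ and $g_n^{-1}\to y$. The orbit of $x$ is infinite. So there are $f,f'\in\Gamma$ and a compact neighborhood $U$ of $x$ in $\overline\Gamma$ such that $fU$, $f'U$ and $\{y\}$ are pairwise disjoint.

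For each $n$, one of $g_nfU$ and $g_nf'U$ misses $x$. We may assume it is always the first. Put $h_n=g_nf$. By (F2), the elements $h_n$ and the compact sets $h_nU$ converge to $x$. After passing to a subsequence, $h_n\in U$ and the sets $h_nU$ are pairwise disjoint subsets of $U$. By ping-pong, the $h_n$ freely generate a semigroup contained in $U$.

Since $y\notin fU$, Lemma 1 bounds $\operatorname{def}(g_n,fg)$ uniformly over $n$ and $g\in U\cap\Gamma$. By (1), there is $T$ such that $\phi\le mT$ on all products of $m$ of the $h_n$. Therefore
$$Z(\phi+s\ell)\ge\sum_{m\ge1}\Big(\sum_ne^{-T-s|h_n|}\Big)^m.$$
This is infinite for small $s>0$, contradicting $\Phi(\phi)\le0$. ∎

**Proof of Theorem B.** By (R1) and Lemma 7, all forms in $\mathcal Q$ or in $\{\Phi\le0\}$ are positive. So (5) holds on all of $\mathfrak a_\theta^*$.

Let $\mathcal X$ be the cusped space of [GM]. It is a proper hyperbolic graph with boundary $\Lambda$, obtained from the Cayley graph of a finite symmetric generating set $S$ by attaching a horoball to each coset $gH_i$. A sequence in $\Gamma$ converges to $x\in\Lambda$ in $\mathcal X\cup\Lambda$ if and only if it does so in $\overline\Gamma$. Indeed, in both cases $x$ is its attracting point for the action on $\Lambda$.

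The two endpoints of a sequence of geodesics through $1$ cannot converge to the same boundary point. So, by Lemma 1, (4) holds with a uniform $R$ whenever $a,b,c\in\Gamma$ lie in this order on a geodesic of $\mathcal X$. Successive vertices of $\Gamma$ on a geodesic from $1$ to $\gamma$ differ by an element of
$$E=S\cup H_1\cup\dots\cup H_k.$$
As at the end of Lemma 3, it follows that $E$ is a straight alphabet. By (R2), hypothesis (H) holds at every $\phi\in\partial\mathcal Q$. Section 4 now gives the first assertion.

The rest is Quint's duality [Q, KOW]. Directly from the definition of $\psi_\Gamma$, if $Z(\chi)<\infty$ then $\chi\ge\psi_\Gamma$, and if $\chi>\psi_\Gamma$ on $\mathcal L\smallsetminus\{0\}$ then $Z(\chi)<\infty$. Applying this to $\chi+s\ell$ with $s\downarrow0$ gives
$$\{\chi:\chi\ge\psi_\Gamma\}=\{\Phi\le0\}=\mathcal Q.$$
Suppose $\phi$ is tangent to $\psi_\Gamma$ at $X\ne0$, meaning that $\phi\ge\psi_\Gamma$ and $\phi(X)=\psi_\Gamma(X)$. Then $\chi\mapsto\chi(X)$ attains its minimum over $\mathcal Q$ at $\phi$. So $\phi\in\partial\mathcal Q$, and $X$ is a positive multiple of $-d\Phi_\phi$. Thus the tangent ray is unique.

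Finally, let $\Gamma$ be Zariski dense. Then $\psi_\Gamma$ is homogeneous and concave, and finite on $\mathcal L$ [Q, KOW]. So it has a tangent form $\phi$ at the interior point $X+Y$. Since $\phi$ cannot be tangent at both $X$ and $Y$,
$$\psi_\Gamma(X+Y)=\phi(X)+\phi(Y)>\psi_\Gamma(X)+\psi_\Gamma(Y).\qquad∎$$

## 6. The interior condition is necessary

Limit cones of products of Fuchsian representations can have flat faces [DGK, N], and growth indicators can vanish on the boundary of the cone [CK]. Here is a simple example with both features. It is not used above.

Fix a large $L$ and $p,q\ge1$. Let the free group $\langle a,b\rangle$ act on $\mathbb H^2$ so that $a$ and $b$ translate by $L$ and $pL$ along axes at distance $qL$. Let $o$ be the midpoint of the common perpendicular of the axes.

Suppose a reduced word $\gamma$ has $m$ letters $a^{\pm1}$, $n$ letters $b^{\pm1}$, and $k$ syllables (maximal powers of a generator). Translates of the axes and of the perpendicular form a broken geodesic from $o$ to $\gamma o$. It has length $L(m+pn+qk)$, it has $2k$ corners, all right angles, and its sides have length at least $L/2$. For large $L$, the usual estimate for broken geodesics gives
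$$d(o,\gamma o)=L(m+pn+qk)+O(k),$$
with an absolute implied constant.

Take $(p,q)=(1,1),(1,2),(2,1)$, and let $d_1,d_2,d_3$ be the resulting displacement functions. Let $\Gamma<\mathrm{SL}_2(\mathbb R)^3$ be the image of the product representation, so that $\kappa=(d_1,d_2,d_3)$. Each factor is convex cocompact, so $\Gamma$ is Borel Anosov. The differences $d_i-d_j$, $i\ne j$, are unbounded, so no two factors are conjugate by an isometry. By Goursat's lemma, $\Gamma$ is Zariski dense.

The powers of $a$ and $b$ show that $X=(1,1,1)$ and $Y=(1,1,2)$ lie in $\mathcal L$. Hence $\psi_\Gamma(X),\psi_\Gamma(Y)\ge0$.

On the other hand, $d_2-d_1\ge Lk/2$. So if $\|\kappa(\gamma)\|\le T$ and $\kappa(\gamma)$ lies in a thin enough cone about $X+Y=(2,2,3)$, then $\gamma$ has $O(T)$ letters and at most $\varepsilon T$ syllables. Such a word is determined by its first letter and by the endpoints and signs of its syllables. The exponential growth rate of these words is therefore $O(\varepsilon\log(1/\varepsilon))$. Letting $\varepsilon\to0$,
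$$\psi_\Gamma(X+Y)\le0\le\psi_\Gamma(X)+\psi_\Gamma(Y).$$
Thus the condition $X+Y\in\operatorname{int}\mathcal L$ cannot be removed from Theorem B.
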